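\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Limits of random iterations]{Limit functions of random holomorphic iterations and degenerate subdomains of hyperbolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subdomain $X$ of $\Omega$ is \emph{degenerate} if the compositions
$$F_n=f_1\circ f_2\circ\dots\circ f_n$$
of holomorphic maps $f_n:\Omega\to X$ can accumulate only at constants. Keen and Lakic proved that a degenerate subdomain of the unit disk is a Bloch subdomain. We give a condition that is necessary for degeneracy in every complex manifold. It is also sufficient in bounded convex and strongly pseudoconvex domains, and for proper subdomains of hyperbolic Riemann surfaces if either $\Omega$ or $X$ has finite topological type. For such surfaces and for bounded symmetric domains, the disk included, we determine every possible set of accumulation points when $X$ is unbounded in the Carath\'eodory distance. Finally, we show that for general plane domains the condition is not sufficient, and degeneracy is not a quasiconformal invariant.
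\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a subdomain of a connected complex manifold $\Omega$, and let $f_1,f_2,\ldots$ belong to the space $\Hol(\Omega,X)$ of holomorphic maps from $\Omega$ to $X$. The compositions
$$F_n=f_1\circ f_2\circ\dots\circ f_n$$
form an \emph{iterated function system}. All spaces of maps carry the topology of locally uniform convergence.

Usually $\Omega$ will be a bounded domain in $\C^d$ or a hyperbolic Riemann surface. Then $\overline\Omega$ denotes its closure in $\C^d$ or in the sphere or, for an abstract surface, its one-point compactification. Closures of families of maps, and accumulation points of $\{F_n\}$, are taken in the separable metrizable space of continuous maps $\Omega\to\overline\Omega$. We call $X$ \emph{degenerate in $\Omega$} if no system has a nonconstant accumulation point.

The first result on these systems in the unit disk $\Delta$ that we need is due to Gill and Lorentzen.

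\medskip
\noindent{\bf Theorem GL} (\cite{Gi}, \cite{Lo}). {\em If $X$ is relatively compact in $\Delta$, every system from $\Hol(\Delta,X)$ converges to a constant.}
\medskip

One calls $X$ a \emph{Bloch subdomain} if the hyperbolic (Kobayashi) balls of $\Omega$ that lie in $X$ have bounded radii. Beardon, Carne, Minda and Ng \cite{BCMN} showed that Bloch subdomains of hyperbolic plane domains are degenerate. Keen and Lakic found the converse for the disk.

\medskip
\noindent{\bf Theorem KL} (\cite{KL1}). {\em If $X$ is a non-Bloch subdomain of $\Delta$, some system from $\Hol(\Delta,X)$ has a nonconstant accumulation point.}
\medskip

They also observed that this fails for punctured spheres. In \cite{KL2} they proved that if $X$ is Bloch but not relatively compact in $\Delta$, then each nonempty finite subset of $X$ is the set of accumulation points of a system. Their book \cite{KL3} contains sufficient conditions for degeneracy in terms of generalized Carath\'eodory and Kobayashi densities. For later work on Riemann surfaces see \cite{AC} and \cite{AS}.

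In several variables, write $\kappa_\Omega$ and $\gamma_\Omega$ for the Kobayashi and Carath\'eodory metrics, and $c_\Omega$ for the Carath\'eodory pseudodistance. On $\Delta$ both metrics equal the hyperbolic metric $\rho=|dz|/(1-|z|^2)$. A subdomain $X$ of a bounded domain is \emph{Lipschitz} if $\sup\kappa_\Omega/\kappa_X<1$. Lipschitz subdomains are degenerate, but Bloch subdomains need not be Lipschitz \cite{BCMN}. For convex $\Omega$, Bracci \cite{Br} placed the Lipschitz condition between two conditions of Bloch type, and he recorded the characterization of degenerate subdomains in higher dimension as an open problem. (He composes in the opposite order; the Lipschitz condition gives degeneracy for both orders.)

We ask what replaces Theorem KL outside the disk, and which sets of limit functions occur. For a holomorphic map $g$ between hyperbolic surfaces, let $g^\#(z)\le1$ be the norm of its derivative at $z$ in the hyperbolic metrics.

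\begin{definition}
The \emph{Carath\'eodory--Lipschitz constant} of $X$ in $\Omega$ is
$$\lambda(X,\Omega)=\sup\{(h\circ\varphi)^\#(0):\ \varphi\in\Hol(\Delta,X),\ h\in\Hol(\Omega,\Delta)\}\le 1 .$$
Equivalently, it is the least $\lambda$ such that $\gamma_\Omega\le\lambda\kappa_X$ on $X$.
\end{definition}

We use the following standard facts about bounded symmetric domains \cite{Loos}. They are homogeneous, there are finitely many in each dimension up to biholomorphism, and each can be realized as the unit ball of a norm on some $\C^k$. We always use this realization, and we count a point as such a domain.

\begin{definition}
A bounded symmetric domain $M$ is a \emph{model} for $(X,\Omega)$ if there are $\varphi_j\in\Hol(M,X)$ and $h_j\in\Hol(\Omega,M)$ with $h_j\circ\varphi_j\to\id_M$. We put
$$\FF(X,\Omega)=\{\psi\circ v:\ M\text{ a model},\ v\in\Hol(\Omega,M),\ \psi\in\Hol(M,X)\}.$$
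\end{definition}

A point is always a model. By the Schwarz lemma and Montel's theorem, $\Delta$ is a model exactly when $\lambda(X,\Omega)=1$. Thus, on a hyperbolic Riemann surface, $\FF(X,\Omega)$ consists of the constants in $X$ if $\lambda<1$. If $\lambda=1$ it consists of all maps $\Omega\to X$ that lift to the universal cover of $X$.

In section~\ref{sec:prescribed} we prove that a system can follow an arbitrary sequence in $\FF(X,\Omega)$ as closely as we like.

\begin{thm}\label{thm:shadow}
Let $\Omega$ be any connected complex manifold and let $X$ be a subdomain that is unbounded for $c_\Omega$; this is automatic if $\lambda(X,\Omega)=1$. Let $U_1,U_2,\ldots$ be open subsets of $\Hol(\Omega,X)$, each of which meets $\FF(X,\Omega)$. Then there is a system from $\Hol(\Omega,X)$ with $F_n\in U_n$ for every $n$.
\end{thm}

In sections~\ref{sec:several} and~\ref{sec:surfaces} we prove converses. Call $(X,\Omega)$ a \emph{finitely generated pair} if $\Omega$ is a hyperbolic Riemann surface, $X\ne\Omega$, and the image of $\pi_1(X)$ in $\pi_1(\Omega)$ is finitely generated or, more generally, lies in a finitely generated subgroup. This includes every proper subdomain of a finitely connected hyperbolic domain, and every finitely connected proper subdomain of an arbitrary hyperbolic domain.

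\begin{thm}\label{thm:criterion}
Suppose that
\begin{enumerate}
\item[(a)] $\Omega$ is a bounded convex domain in $\C^d$, or
\item[(b)] $\Omega$ is a bounded strongly pseudoconvex domain in $\C^d$ with $C^2$ boundary, or
\item[(c)] $(X,\Omega)$ is a finitely generated pair.
\end{enumerate}
Then $X$ is degenerate in $\Omega$ if, and only if, $\lambda(X,\Omega)<1$. In case {\rm(a)} this says that the degenerate subdomains are exactly the Lipschitz subdomains.
\end{thm}

\begin{thm}\label{thm:sets}
Suppose that $\Omega$ is a bounded symmetric domain or that $(X,\Omega)$ is a finitely generated pair. Then all accumulation points of all systems lie in $\overline{\FF(X,\Omega)}$. If $X$ is unbounded for $c_\Omega$, the sets that occur as the full set of accumulation points of a system are exactly the nonempty closed subsets of $\overline{\FF(X,\Omega)}$.
\end{thm}

In a bounded symmetric domain, $X$ is unbounded for $c_\Omega$ precisely when it is not relatively compact. The Bloch condition reappears in two corollaries.

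\begin{cor}\label{cor:bloch}
For a subdomain $X$ of a bounded symmetric domain $\Omega\subset\C^d$, $d\geq1$, the following are equivalent.
\begin{enumerate}
\item $X$ is not a Bloch subdomain.
\item Every map in $\Hol(\Omega,X)$ is the limit of a system.
\item Some system has an accumulation point whose Jacobian determinant is not identically zero.
\end{enumerate}
\end{cor}

A hyperbolic disk in a surface is \emph{embedded} if it is the injective image of a disk of the same radius in the universal cover.

\begin{cor}\label{cor:finite}
Let $\Omega$ be a hyperbolic Riemann surface with finitely generated fundamental group. A subdomain $X\neq\Omega$ is degenerate if, and only if, the embedded hyperbolic disks of $\Omega$ that lie in $X$ have bounded radii. If $\Omega$ has no punctures, the word ``embedded'' may be omitted.
\end{cor}

One would like Theorem~\ref{thm:criterion}, or some criterion of Bloch type, to hold for all hyperbolic plane domains. In section~\ref{sec:infinite} we show that the theorem does not extend to them, and that no quasiconformally invariant criterion exists.

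\begin{thm}\label{thm:sharp}
{\rm(1)} There are a hyperbolic plane domain $\Omega$ and a nondegenerate subdomain $X\ne\Omega$ with $\lambda(X,\Omega)=0$.

{\rm(2)} There are a hyperbolic domain $\Omega\supset\Delta$ in the sphere and a quasiconformal homeomorphism $w$ of the sphere with $w(\Delta)=\Delta$, such that $\Delta$ is degenerate in $w(\Omega)$ but not in $\Omega$.
\end{thm}

Outside cases (a)--(c) we prove only that $\lambda<1$ is necessary for degeneracy. Section~\ref{sec:disk} lists all sets of accumulation points in the unit disk; the list contains both Theorem KL and the theorem of \cite{KL2}.

\section{Prescribed accumulation points}\label{sec:prescribed}

Throughout this section $\Omega$ is an arbitrary connected complex manifold with a base point $z_0$. The proof of Theorem~\ref{thm:shadow} needs four lemmas. The first turns approximate inverses into exact ones.

\begin{lemma}\label{lem:exact}
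Let $M$ be the unit ball of a norm on $\C^k$, let $\psi_j\in\Hol(M,M)$ tend to $\id_M$, and let $0<r<1$. For large $j$ there is $\sigma\in\Hol(M,M)$ with $\psi_j\circ\sigma=r\,\id_M$.
\end{lemma}

\begin{proof}
Fix $s\in(r,1)$. For large $j$ we have $\|\psi_j(w)-w\|\le s-r$ and $\|d\psi_j(w)-I\|\le1/2$ on $s\overline M$. For each $\zeta\in M$, the map $w\mapsto r\zeta+w-\psi_j(w)$ is then a contraction of $s\overline M$. Its iterates at $0$ are holomorphic in $\zeta$ and converge uniformly to its fixed point $\sigma(\zeta)$.
\end{proof}

Hence, for any model $M$ and $0<r<1$, there are $\varphi\in\Hol(M,X)$ and $h\in\Hol(\Omega,M)$ with $h\circ\varphi=r\,\id_M$. In particular $\dim M\le\dim\Omega$, so there are only finitely many models up to biholomorphism. The next lemma moves $\varphi$ far from the base point.

\begin{lemma}\label{lem:far}
If $M$ is a model of positive dimension, there are $\varphi_j\in\Hol(M,X)$ and $h_j\in\Hol(\Omega,M)$ such that
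\begin{equation}\label{eq:far}
h_j\circ\varphi_j\to\id_M\quad\text{and}\quad c_\Omega(z_0,\varphi_j(0))\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<r<1$ and $R>0$. Choose automorphisms $\tau_1,\tau_2$ of $M$ with $c_M(\tau_1(0),\tau_2(0))\ge2R$, and $s<1$ with $\tau_i(rM)\subset sM$ for $i=1,2$. Take $\varphi$ and $h$ with $h\circ\varphi=s\,\id_M$, and set
$$\varphi^{(i)}(\zeta)=\varphi\bigl(\tau_i(r\zeta)/s\bigr),\qquad h^{(i)}=\tau_i^{-1}\circ h .$$
Then $h^{(i)}\circ\varphi^{(i)}=r\,\id_M$. Since $h(\varphi^{(i)}(0))=\tau_i(0)$, the two points $\varphi^{(i)}(0)$ are at $c_\Omega$-distance at least $2R$. One of them is therefore at distance at least $R$ from $z_0$. Now let $r\to1$ and $R\to\infty$.
\end{proof}

In particular, $X$ is unbounded for $c_\Omega$ if $\lambda(X,\Omega)=1$. Also, whenever $X$ is unbounded, (\ref{eq:far}) can be achieved for the one-point model.

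Keen and Lakic use Blaschke products of degree two to control a map at two distant places at once. The next lemma does this on any manifold, with weights of a kind familiar from the theory of uniform algebras.

\begin{lemma}\label{lem:glue}
Let $B$ and $M$ be unit balls of finite-dimensional normed spaces. Let $a,b_j\in\Hol(\Omega,B)$, and let $\varphi_j\in\Hol(M,\Omega)$ satisfy $c_\Omega(z_0,\varphi_j(0))\to\infty$. Then there are $u_j\in\Hol(\Omega,B)$ with
$$u_j\to a\quad\text{and}\quad u_j\circ\varphi_j-b_j\circ\varphi_j\to0 .$$
\end{lemma}

\begin{proof}
By the definition of $c_\Omega$ there are $q_j\in\Hol(\Omega,\Delta)$ with $q_j(z_0)=t_j$ and $q_j(\varphi_j(0))=-t_j$, where $t_j\to1$. Montel's theorem and the maximum principle give $q_j\to1$ on $\Omega$ and $q_j\circ\varphi_j\to-1$ on $M$. Put
$$u_j=\Bigl(\frac{1+q_j}2\Bigr)^2a+\Bigl(\frac{1-q_j}2\Bigr)^2b_j .$$
The moduli of the two weights add up to $(1+|q_j|^2)/2<1$, so $u_j$ maps into $B$. Both limits follow because $B$ is bounded.
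\end{proof}

The last lemma is a category argument of Birkhoff's type. Its conclusion is in the spirit of the universal Blaschke product of Heins \cite{He}. Call $u\in\Hol(\Omega,B)$ \emph{rich} if $u\circ\Hol(M,X)$ is dense in $\Hol(M,B)$ for every model $M$.

\begin{lemma}\label{lem:rich}
If $X$ is unbounded for $c_\Omega$ and $B$ is as in Lemma~\ref{lem:glue}, the rich maps are dense in $\Hol(\Omega,B)$.
\end{lemma}

\begin{proof}
The holomorphic maps from $\Omega$ to $\overline B$ form a compact metrizable space. By the maximum principle, $\Hol(\Omega,B)$ is the open subset on which $\|u(z_0)\|<1$, so it is a Baire space.

For a model $M$ and a nonempty open set $V\subset\Hol(M,B)$, consider the open set
$$\mathcal U(M,V)=\{u\in\Hol(\Omega,B):\ u\circ\varphi\in V\text{ for some }\varphi\in\Hol(M,X)\}.$$
Let $a\in\Hol(\Omega,B)$ and $\beta\in V$. Take $\varphi_j,h_j$ as in (\ref{eq:far}) and apply Lemma~\ref{lem:glue} with $b_j=\beta\circ h_j$. Then $u_j\to a$ and $u_j\circ\varphi_j\to\beta$, so $\mathcal U(M,V)$ is dense. Intersect these sets over the finitely many $M$ and over a countable base of sets $V$. The intersection is dense and consists of rich maps.
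\end{proof}

In dimension greater than one we also need a substitute for the universal covering map.

\medskip
\noindent{\bf Theorem K} (Kusakabe \cite{Ku}). {\em Let $B$ be a bounded convex domain, $\tau$ an automorphism of $B$ without fixed points, and $X$ a connected complex manifold. There is $\Pi\in\Hol(B,X)$ such that the maps $\Pi\circ\tau^n$ are dense in $\Hol(B,X)$.}
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
We first choose a unit ball $B$ and $\Pi\in\Hol(B,X)$ such that
\begin{equation}\label{eq:Pi}
\Pi\circ\Hol(M,B)\text{ is dense in }\Hol(M,X)\text{ for every model }M.
\end{equation}
If $\dim\Omega=1$, then $X$ carries a nonconstant bounded holomorphic function, and we take $B=\Delta$ and a universal covering $\Pi$. In general, let $B$ be the product of $\Delta$ and all the models. Let $\tau$ act by a hyperbolic automorphism on the factor $\Delta$, and take $\Pi$ from Theorem K. Every holomorphic map from a factor $M$ to $X$ extends to $B$, so restriction to $M$ gives (\ref{eq:Pi}).

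We now choose the maps $f_n$ recursively, keeping the property
\begin{equation}\label{eq:ind}
F_n\circ\Hol(M,X)\text{ is dense in }\Hol(M,X)\text{ for every model }M.
\end{equation}
It holds for $F_0=\id_\Omega$. Suppose that it holds for $F_{n-1}$.

By hypothesis, $U_n$ contains a map $\psi\circ v$ that factors through a model $M$. Composition is continuous, so by (\ref{eq:ind}) there is $\varphi\in\Hol(M,X)$ with $F_{n-1}\circ\varphi\circ v\in U_n$. By (\ref{eq:Pi}) there is then $\beta\in\Hol(M,B)$ with $F_{n-1}\circ\Pi\circ\beta\circ v\in U_n$. Thus the open set
$$\{u\in\Hol(\Omega,B):\ F_{n-1}\circ\Pi\circ u\in U_n\}$$
is not empty. By Lemma~\ref{lem:rich} it contains a rich map $u$. Put $f_n=\Pi\circ u$, so that $F_n\in U_n$.

Composition on the left with $u$, $\Pi$ and $F_{n-1}$ gives continuous maps
$$\Hol(M,X)\to\Hol(M,B)\to\Hol(M,X)\to\Hol(M,X).$$
Each has dense image. Their composite therefore has dense image, and this is (\ref{eq:ind}) for $F_n$.
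\end{proof}

\begin{cor}\label{cor:nec}
If $\lambda(X,\Omega)=1$, some system from $\Hol(\Omega,X)$ converges to a nonconstant map.
\end{cor}

\begin{proof}
Take $\varphi\in\Hol(\Delta,X)$ and $h\in\Hol(\Omega,\Delta)$ with $h\circ\varphi=\frac12\id_\Delta$. Then $\varphi\circ h$ is a nonconstant member of $\FF(X,\Omega)$. Let the sets $U_n$ shrink to it.
\end{proof}

\begin{cor}\label{cor:closed}
Let $\Omega$ be a bounded domain or a hyperbolic Riemann surface, and let $X$ be unbounded for $c_\Omega$. Every nonempty closed set $\mathcal A\subset\overline{\FF(X,\Omega)}$ is the set of accumulation points of a system.
\end{cor}

\begin{proof}
Choose a sequence $a_n\in\mathcal A$ in which each member of a countable dense subset of $\mathcal A$ occurs infinitely often. Fix a metric on the space of maps, and let $U_n$ consist of the members of $\Hol(\Omega,X)$ at distance less than $1/n$ from $a_n$. The system given by Theorem~\ref{thm:shadow} has the same accumulation points as $\{a_n\}$.
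\end{proof}

To finish Theorems~\ref{thm:criterion} and~\ref{thm:sets}, it remains to prove that $\lambda<1$ implies degeneracy and that accumulation points lie in $\overline{\FF(X,\Omega)}$.

\section{Accumulation points in several variables}\label{sec:several}

From now on we write
$$G_{m,n}=f_{m+1}\circ\dots\circ f_n\quad(m<n),\qquad G_{n,n}=\id,$$
so that $F_n=F_m\circ G_{m,n}$. Standard facts about invariant metrics and holomorphic retracts can be found in \cite{Ab} and \cite{Ko}. In particular, bounded convex and strongly pseudoconvex domains are complete for the Kobayashi distance.

Our first lemma factors an accumulation point through a retraction. It adapts the limit retraction from the iteration theory of a single map \cite{Ab}. A similar normalization by automorphisms is used for the disk in \cite{AS}.

\begin{lemma}\label{lem:idem}
Let $\Omega$ be a bounded domain, complete for the Kobayashi distance, and let $F_n\to F$ along an infinite set $N$ of indices. Suppose that there are a point $z_0$, a compact set $K\subset\Omega$, an integer $m_0\ge1$ and automorphisms $A_{m,n}$ of $\Omega$ such that, for each $m\ge m_0$,
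$$A_{m,n}^{-1}(G_{m,n}(z_0))\in K\quad\text{for all large }n\in N.$$
Then $F=\Phi\circ P\circ Q$, where $\Phi\in\overline{\Hol(\Omega,X)}$, $P,Q\in\Hol(\Omega,\Omega)$ and $P\circ P=P$. Moreover, $P$ is a limit of maps $A_{m,n}^{-1}\circ g\circ A_{l,n}$ with $g\in\Hol(\Omega,X)$.
\end{lemma}

\begin{proof}
We may assume that $z_0\in K$. By completeness, the family $\mathcal K$ of all $g\in\Hol(\Omega,\Omega)$ with $g(K)\cap K\ne\emptyset$ is compact. For $m_0\le m<l$ and large $n\in N$, it contains both $A_{m,n}^{-1}\circ G_{m,n}$ and $A_{m,n}^{-1}\circ G_{m,l}\circ A_{l,n}$. After thinning $N$ diagonally, we have for all such $m$ and $l$
$$F_m\circ A_{m,n}\to\Phi_m,\qquad A_{m,n}^{-1}\circ G_{m,n}\to Q_m,\qquad A_{m,n}^{-1}\circ G_{m,l}\circ A_{l,n}\to P_{m,l},$$
where $\Phi_m\in\overline{\Hol(\Omega,X)}$ and $Q_m,P_{m,l}\in\mathcal K$. For $m<l<k$ these limits satisfy
\begin{equation}\label{eq:rel}
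F=\Phi_m\circ Q_m,\qquad \Phi_l=\Phi_m\circ P_{m,l},\qquad P_{m,k}=P_{m,l}\circ P_{l,k}.
\end{equation}
Choose an infinite set of indices $l$ along which $\Phi_l\to\Phi$, $Q_l\to Q$, and $P_{m,l}\to P_m$ for each $m$. Thin it so that also $P_l\to P$. The maps $Q$, $P_m$ and $P$ lie in $\mathcal K$.

Let the indices in (\ref{eq:rel}) tend to infinity in this set, one at a time and the largest first. We obtain $F=\Phi\circ Q$, $\Phi=\Phi\circ P$ and $P=P\circ P$. The last assertion holds because $G_{m,l}\in\Hol(\Omega,X)$.
\end{proof}

The second lemma is known, and we include its short proof.

\begin{lemma}\label{lem:retract}
Let $\Omega$ be a bounded symmetric domain and let $P\in\Hol(\Omega,\Omega)$ satisfy $P\circ P=P$. There are a bounded symmetric domain $M$ and holomorphic maps $\iota:M\to\Omega$ and $p:\Omega\to M$ with $P=\iota\circ p$ and $p\circ\iota=\id_M$.
\end{lemma}

\begin{proof}
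The retract $V=P(\Omega)$ is a closed connected submanifold. Let $a\in V$. After conjugating by an automorphism we may assume that $a=0$. Then $L=dP(0)$ is a linear projection onto $T_0V$, and $L(\Omega)\subset\Omega$ by the Schwarz lemma. Put $M=\Omega\cap T_0V$.

The two composites of $P:M\to V$ and $L:V\to M$ fix $0$ and have derivative the identity there. By Cartan's uniqueness theorem they are the identity maps. So $V$ is biholomorphic to $M$, and $-\id_M$ gives an involution of $V$ whose only fixed point is $a$. Since $a$ was arbitrary, $V$, and hence $M$, is symmetric. Take $\iota=P|_M$ and $p=L\circ P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets} for bounded symmetric domains]
Let $F$ be an accumulation point. Since $\Omega$ is homogeneous, Lemma~\ref{lem:idem} applies with $K=\{0\}$. Thus $F=\Phi\circ P\circ Q$, where $P=\lim A_j\circ g_j\circ A_j'$ for some automorphisms $A_j,A_j'$ and maps $g_j\in\Hol(\Omega,X)$. With $M$, $\iota$ and $p$ as in Lemma~\ref{lem:retract},
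$$(p\circ A_j)\circ(g_j\circ A_j'\circ\iota)\to p\circ P\circ\iota=\id_M .$$
Hence $M$ is a model. If $\Psi_j\in\Hol(\Omega,X)$ tends to $\Phi$, the maps $(\Psi_j\circ\iota)\circ(p\circ Q)$ belong to $\FF(X,\Omega)$ and tend to $F$. A set of accumulation points is nonempty and closed, so Corollary~\ref{cor:closed} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bloch}]
The Kobayashi balls of radius $\tanh^{-1}r$ are the sets $A(r\Omega)$, where $A$ is an automorphism. If (1) holds, the maps $\varphi(\zeta)=A(r\zeta)$ and $h=A^{-1}$ show that $\Omega$ is itself a model. Then $\FF(X,\Omega)=\Hol(\Omega,X)$, and (2) follows from Theorem~\ref{thm:sets}. Since $\Hol(\Omega,X)$ contains injective affine maps, (2) implies (3).

If (3) holds, Theorem~\ref{thm:sets} shows that there is a model $M$ of dimension $d$. Take $\varphi_j$ and $h_j$ as in the definition of a model, and automorphisms $A_j$ with $A_j(0)=\varphi_j(0)$. Along a subsequence, $A_j^{-1}\circ\varphi_j\to\varphi\in\Hol(M,\Omega)$ and $h_j\circ A_j\to h\in\Hol(\Omega,M)$, with $h\circ\varphi=\id_M$. The set $\varphi(M)$ is open and $\varphi\circ h$ is the identity on it, so $\varphi\circ h=\id_\Omega$. Thus $A_j^{-1}\circ\varphi_j\circ h\to\id_\Omega$. By Lemma~\ref{lem:exact}, for each $r<1$ we have $A_j(r\Omega)\subset X$ when $j$ is large. This is (1).
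\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion} in cases {\rm(a)} and {\rm(b)}]
By Corollary~\ref{cor:nec}, we need only show that $X$ is degenerate when $\lambda=\lambda(X,\Omega)<1$. Every $f\in\Hol(\Omega,X)$ satisfies
\begin{equation}\label{eq:contract}
\gamma_\Omega(f(z);df(z)v)\le\lambda\,\kappa_X(f(z);df(z)v)\le\lambda\,\kappa_\Omega(z;v).
\end{equation}
Since $\Omega$ is bounded, $\kappa_\Omega$ dominates a positive multiple of the Euclidean metric.

In case (a), Lempert's theorem says that $\gamma_\Omega=\kappa_\Omega$ (\cite{Le}, \cite{Ab}). So $\lambda<1$ is the Lipschitz condition, and, as in \cite{BCMN}, (\ref{eq:contract}) gives $dF_n\to0$.

In case (b), the ratio $\gamma_\Omega(z;v)/\kappa_\Omega(z;v)$ tends to $1$ as $z\to\partial\Omega$, uniformly in $v\neq0$. Indeed, it is bounded below by the squeezing function, which tends to $1$ by \cite[Theorem 1.3]{DGZ}. Fix $\lambda'\in(\lambda,1)$ and a compact set $K$ outside which $\gamma_\Omega\ge\lambda'\kappa_\Omega$. By (\ref{eq:contract}), a map $f\in\Hol(\Omega,X)$ contracts $\kappa_\Omega$ by the factor $\lambda/\lambda'$ at every $z$ with $f(z)\notin K$.

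Suppose that $F_n\to F$ along $N$ and that $dF(z_0)\ne0$. By the chain rule, the number of $m<n$ with $G_{m,n}(z_0)\notin K$ is bounded independently of $n\in N$. Thin $N$ so that, for each $m$, the statement $G_{m,n}(z_0)\in K$ is either true for all large $n$ or false for all large $n$. The second alternative occurs for only finitely many $m$. Hence Lemma~\ref{lem:idem} applies with $A_{m,n}=\id$.

The resulting retraction $P$ is a limit of members of $\Hol(\Omega,X)$, and it is nonconstant because $F$ is. So $V=P(\Omega)$ is a closed submanifold of positive dimension, and it cannot be compact. Choose $x\in V\setminus K$ and $0\ne v\in T_xV$. Then $P(x)=x$ and $dP(x)v=v$. Passing to the limit in (\ref{eq:contract}), by the continuity of $\gamma_\Omega$, gives $\gamma_\Omega(x;v)\le\lambda\kappa_\Omega(x;v)$. This contradicts the choice of $K$.
\end{proof}

Bracci calls a subdomain $X$ of a convex domain \emph{c-Bloch} if the sets $g^{-1}(X)$, for all complex geodesics $g:\Delta\to\Omega$, lie in subdomains of $\Delta$ with uniformly bounded Bloch radii. He shows that Lipschitz subdomains are c-Bloch and asks whether the converse holds \cite{Br}. It does not, so $\lambda$ cannot be tested on geodesics alone.

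\begin{example}
The domain $D=\{(w,z):\operatorname{Im}w>|z|^2\}$ is projectively equivalent to the ball in $\C^2$, and its complex geodesics are its slices by complex lines. Let $\Gamma=\{wz=1\}\cap D$. The map $\varphi(w)=(w+i,1/(w+i))$ sends the upper half plane $\mathbb H$ into $\Gamma$, and $h(w,z)=w$ sends $D$ to $\mathbb H$. Since $(h\circ\varphi)^\#(iy)=y/(y+1)$, every subdomain containing $\varphi(\mathbb H)$ has $\lambda=1$. Such a subdomain is neither Lipschitz nor degenerate.

Let $K_n$ be the closed Kobayashi ball of radius $n$ about a fixed point, empty if $n<0$. Consider the closed disks $\Sigma$ of hyperbolic radius $1$ in complex geodesics. Those in $K_n$ form a compact family, and none lies in $\Gamma$. So there is $\delta_n>0$ such that each of them has a point at Euclidean distance at least $\delta_n$ from $\Gamma$. Choose a continuous function $\delta>0$ on $D$ with $\delta\le\delta_n$ off $K_{n-3}$ for every $n\geq1$. Let $X$ be the component of $\{\operatorname{dist}(\cdot,\Gamma)<\delta\}$ that contains $\varphi(\mathbb H)$.

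If $n$ is least with $\Sigma\subset K_n$, then $\Sigma$ misses $K_{n-3}$, so $\Sigma\not\subset X$. Thus, for each geodesic $g$, the set $\Delta\setminus g^{-1}(X)$ meets every closed disk of radius $1$. Removing a maximal $1$-separated subset of this set from $\Delta$ leaves a domain of Bloch radius at most $2$ that contains $g^{-1}(X)$. Hence $X$ is c-Bloch.
\end{example}

\section{Accumulation points on Riemann surfaces}\label{sec:surfaces}

A hyperbolic surface $Y$ with finitely generated fundamental group is the interior of a compact bordered surface, with finitely many punctures. The border may be empty. We start with two lemmas about the hyperbolic metric $\rho_Y$.

\begin{lemma}\label{lem:section}
Let $Y$ be any hyperbolic surface. Let $h\in\Hol(Y,\Delta)$ and $\sigma\in\Hol(r\Delta,Y)$ satisfy $h\circ\sigma=\id$, where $0<r<1$. Then $h^\#(\sigma(0))\ge r$. Moreover, the hyperbolic disk of radius $\tanh^{-1}r$ about $\sigma(0)$ is embedded and lies in $\sigma(r\Delta)$.
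\end{lemma}

\begin{proof}
The Schwarz lemma for $\zeta\mapsto\sigma(r\zeta)$ gives the inequality. If a path $\alpha$ starts at $\sigma(0)$ and has length less than $\tanh^{-1}r$, then $h\circ\alpha$ stays in $r\Delta$. The set of times at which $\alpha=\sigma\circ h\circ\alpha$ is nonempty, open and closed, so $\alpha$ stays in $\sigma(r\Delta)$. This domain is simply connected, so it is evenly covered by the universal covering, and the disk is embedded.
\end{proof}

\begin{lemma}\label{lem:border}
Let $Y$ be a hyperbolic surface with finitely generated fundamental group, and let $y_n\in Y$ tend to a point of the border. Then the injectivity radius of $Y$ at $y_n$ tends to infinity, and there is $a\in\Hol(Y,\Delta)$ with $a^\#(y_n)\to1$.
\end{lemma}

\begin{proof}
By a theorem of Ahlfors \cite{Ah}, the surface with its punctures filled in has a proper holomorphic map $a$ onto $\Delta$. This map extends across the border by reflection and has no critical points on the border. If $b=\lim y_n$, then $a$ has an inverse branch, with values in $Y$, on the intersection of $\Delta$ with a neighborhood of $a(b)$. That intersection contains hyperbolic disks about $a(y_n)$ whose radii tend to infinity. Move $a(y_n)$ to $0$ and apply Lemma~\ref{lem:section}.
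\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:criterion} and~\ref{thm:sets} for finitely generated pairs]
A constant accumulation point is a limit of constants in $X$, so it lies in $\overline{\FF(X,\Omega)}$. Suppose that a subsequence of $F_n$ tends to a nonconstant map $F$. By Hurwitz's theorem, $F\in\Hol(\Omega,X)$. In view of Corollaries~\ref{cor:nec} and~\ref{cor:closed}, it is enough to show that $\lambda(X,\Omega)=1$ and that $F$ lifts to the universal cover of $X$. Below, $n$ runs through the subsequence, which we thin as needed.

Let $p:Y\to\Omega$ be the covering that corresponds to a finitely generated subgroup containing the image of $\pi_1(X)$. The inclusion of $X$ lifts to a map $e:X\to Y$. We compute $f_i^\#$ and $F_n^\#$ with $\rho_\Omega$ in both source and target, so that $(e\circ f_i)^\#=f_i^\#$.

Choose $z_0$ and $\delta>0$ with $F_n^\#(z_0)\ge\delta$ for large $n$. The numbers $d_{i}=f_i^\#(G_{i,n}(z_0))$, $1\le i\le n$, are at most $1$, and their product is $F_n^\#(z_0)$. Among the $\lfloor(n-1)/2\rfloor$ products $d_2d_3,d_4d_5,\ldots$, the largest therefore tends to $1$. So there is $m=m(n)$, with $2\le m<n$, such that
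\begin{equation}\label{eq:pair}
d_md_{m+1}\to1 .
\end{equation}
Put $x_n=G_{m-1,n}(z_0)\in X$ and $y_n=e(x_n)$.

First, $y_n$ leaves every compact subset of $Y$. To see this, pick $q\in\Omega\setminus X$. The ratio $\rho_\Omega/\rho_{\Omega\setminus\{q\}}$, given the value $0$ at $q$, is continuous and less than $1$ on $\Omega$. By the Schwarz lemma its value at $x_n$ is at least $d_m$. Hence $x_n=p(y_n)$ leaves every compact subset of $\Omega$.

Next, no subsequence of $y_n$ tends to a puncture. Suppose that one does, and identify a neighborhood of the puncture with $\Delta\setminus\{0\}$. There $\rho_Y(w)\sim1/(2|w|\log(1/|w|))$ as $w\to0$. The maps $H_n=F_{m-1}\circ p:Y\to\Omega$ satisfy
$$H_n(y_n)=F_n(z_0)\to F(z_0),\qquad H_n^\#(y_n)\ge\delta .$$
The circle $|w|=|y_n|$ has $\rho_Y$-length tending to $0$. For large $n$ its image under $H_n$ thus lies in a fixed simply connected neighborhood of $F(z_0)$. So the restriction of $H_n$ to $\Delta\setminus\{0\}$ lifts to the universal cover of $\Omega$, and the lift extends to a self map of $\Delta$. The Schwarz lemma now gives $H_n^\#(y_n)\le\rho_\Delta(y_n)/\rho_Y(y_n)\to0$, a contradiction.

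We may therefore assume that $y_n$ tends to a point of the border. Let $a$ be given by Lemma~\ref{lem:border}, and let $\varpi_n:\Delta\to\Omega$ be a universal covering with $\varpi_n(0)=G_{m+1,n}(z_0)$. Set
$$\varphi_n=f_{m+1}\circ\varpi_n\in\Hol(\Delta,X),\qquad h_n=a\circ e\circ f_m\in\Hol(\Omega,\Delta).$$
By (\ref{eq:pair}), $(h_n\circ\varphi_n)^\#(0)=a^\#(y_n)\,d_md_{m+1}\to1$. Hence $\lambda(X,\Omega)=1$.

Finally, let $\alpha$ be a smooth loop in $\Omega$ based at $z_0$. The loop $e\circ G_{m-1,n}\circ\alpha$ is based at $y_n$ and is no longer than $\alpha$. By Lemma~\ref{lem:border} it is contractible in $Y$ for large $n$. Applying $F_{m-1}\circ p$, which maps $Y$ into $X$, we see that $F_n\circ\alpha$ is contractible in $X$. For large $n$ this loop is freely homotopic in $X$ to $F\circ\alpha$. So $F$ induces the trivial homomorphism into $\pi_1(X)$, and it lifts.
\end{proof}

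\begin{proof}[Proof of Corollary~\ref{cor:finite}]
If $X$ is not degenerate, then $\lambda(X,\Omega)=1$. For every $r\in(0,1)$ there are then $\varphi\in\Hol(\Delta,X)$ and $h\in\Hol(\Omega,\Delta)$ with $h\circ\varphi=r\,\id_\Delta$. Lemma~\ref{lem:section}, applied to $\sigma(\zeta)=\varphi(\zeta/r)$, gives an embedded disk of radius $\tanh^{-1}r$ in $X$.

Conversely, suppose that $X$ contains embedded disks with centers $x_n$ and radii $\tanh^{-1}r_n\to\infty$. The centers do not accumulate in $\Omega$, because $X\ne\Omega$. They do not accumulate at a puncture, where the injectivity radius tends to $0$; only here do we use that the disks are embedded. So a subsequence tends to a border point. Let $\varpi_n$ be a universal covering of $\Omega$ with $\varpi_n(0)=x_n$. Then $\varphi_n(\zeta)=\varpi_n(r_n\zeta)$ maps $\Delta$ into $X$, and Lemma~\ref{lem:border} gives $(a\circ\varphi_n)^\#(0)=r_na^\#(x_n)\to1$. By Corollary~\ref{cor:nec}, $X$ is not degenerate.
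\end{proof}

\section{Degeneracy in infinitely connected domains}\label{sec:infinite}

This section contains the two constructions for Theorem~\ref{thm:sharp}. Both use Painlev\'e's theorem: if a compact subset $E$ of a circle in the sphere has length zero, then every bounded holomorphic function on the complement of $E$ is constant.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $S(z)=\frac14\tan z$ and $T(z)=z+\pi$. Define
$$O_0=\{1-k\pi:k\ge1\},\qquad O_{n+1}=O_0\cup S^{-1}(O_n\cup\{1\}),\qquad O=\bigcup_nO_n .$$
Let $E$ be the closure of $O$ in the sphere. Since $S$ takes real values only on the real axis, $E\subset\R\cup\{\infty\}$. Since $|S|<1$ on $[-5/4,5/4]$, induction shows that $O$ misses this interval. In particular $1\notin E$. Let $\Omega$ be the complement of $E$, which is a hyperbolic plane domain, and let $X=\Omega\setminus\{1\}$.

Put $W=S^{-1}(E\cup\{1\})$, a $\pi$-periodic subset of $\R$. The map $S$ from $\C$ to the sphere is continuous and open, so $W$ is the closure in $\C$ of $S^{-1}(O\cup\{1\})$. Therefore
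$$E=W\cup O_0\cup\{\infty\}.$$
It follows that $S^{-1}(E\cup\{1\})\subset E$ and $T^{-1}(E\cup\{1\})=E$. Thus $S$ and $T$ both belong to $\Hol(\Omega,X)$. Take $f_1=S$ and $f_n=T$ for $n\ge2$. Then $F_n=S$ for all $n$, so $X$ is not degenerate.

Let $\mu$ be the length of the part of $W$ in one period. The substitution $y=S(x)$ gives
$$\mu=\int_{E\cap\R}\frac{4\,dy}{1+16y^2}\le\frac14\int_{W\cap\{|y|\ge1\}}\frac{dy}{y^2}\le\frac\mu2\sum_{k\ge0}\frac1{(1+k\pi)^2}\le\frac{7\mu}{12}.$$
Hence $\mu=0$, and $E$ has length zero. Every member of $\Hol(\Omega,\Delta)$ is then constant, so $\lambda(X,\Omega)=0$.
\end{proof}

For the second part we need to know when the disk is degenerate in the complement of a subset of its boundary.

\begin{lemma}\label{lem:denjoy}
Let $E\ne\partial\Delta$ be a compact subset of $\partial\Delta$ with at least three points, and let $\Omega$ be its complement in the sphere. Then $\Delta$ is degenerate in $\Omega$ if, and only if, $E$ has length zero.
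\end{lemma}

\begin{proof}
If $E$ has length zero, all members of $\Hol(\Omega,\Delta)$ are constant. Suppose that $E$ has positive length. By Fatou's theorem its harmonic measure has supremum $1$ in $\Delta$. So there are automorphisms $A$ of $\Delta$ for which the normalized length $t$ of $A(E)$ is as close to $1$ as we like.

On the complement of $A(E)$ put
$$H(z)=\frac1{2\pi}\int_{A(E)}\frac{\zeta+z}{\zeta-z}\,|d\zeta|,\qquad q=\tan\frac{\pi H}4,\qquad k(z)=\frac z2\bigl(q(z)-q(\infty)\bigr).$$
We have $H(0)=t$, $H(\infty)=-t$ and $|\operatorname{Re}H|<1$, so $|q|<1$. The function $k$ is holomorphic, also at $\infty$. For each $s>1$ we have $|k|\le s$ where $|z|\le s$, and by the maximum principle also where $|z|\ge s$. Since $k(0)=0$, it follows that $|k|<1$.

With $\varphi=A^{-1}$ and $h=k\circ A$ we get $(h\circ\varphi)^\#(0)=k'(0)=\tan(\pi t/4)$. Letting $t\to1$ gives $\lambda(\Delta,\Omega)=1$, and Corollary~\ref{cor:nec} applies.
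\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Beurling and Ahlfors \cite{BA} constructed a quasiconformal self homeomorphism $w$ of $\Delta$ whose boundary map is singular. There is thus a compact set $E\subset\partial\Delta$ of positive length such that $w(E)$ has length zero. Extend $w$ to the sphere by reflection, let $\Omega$ be the complement of $E$, and apply Lemma~\ref{lem:denjoy} to $E$ and to $w(E)$.
\end{proof}

\section{Sets of limit functions in the unit disk}\label{sec:disk}

We return to $\Omega=\Delta$ and identify constant maps with their values. By the proof of Corollary~\ref{cor:bloch}, $\Delta$ is a model exactly when $X$ is not Bloch. So $\overline{\FF(X,\Delta)}=\overline X$ if $X$ is Bloch. Otherwise $\overline{\FF(X,\Delta)}$ is the closure of $\Hol(\Delta,X)$, which is $\Hol(\Delta,X)\cup\partial X$ by Hurwitz's theorem.

If $X$ is relatively compact, Theorem GL applied to $f_2,f_3,\ldots$ shows that the limit of $F_n$ lies in $f_1(\overline X)\subset X$. Constant maps realize every point of $X$. Together with Theorem~\ref{thm:sets}, these remarks give the complete list.

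\begin{cor}
Let $X$ be a subdomain of $\Delta$. The sets that occur as the full set of accumulation points of a system from $\Hol(\Delta,X)$ are exactly the following:
\begin{enumerate}
\item the single points of $X$, if $X$ is relatively compact in $\Delta$;
\item the nonempty closed subsets of $\overline X$, if $X$ is Bloch but not relatively compact;
\item the nonempty closed subsets of $\Hol(\Delta,X)\cup\partial X$, if $X$ is not Bloch.
\end{enumerate}
In the last case a single system accumulates at every holomorphic map from $\Delta$ to $X$.
\end{cor}

\end{document}
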